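\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\CQ}{\mathcal{C}_{\Q}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}

\title[Recovering the companion]
{Recovering the companion of a winding number zero satellite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a satellite operator $P$ of winding number zero such that the
rational concordance class of $P(K)$ determines that of $K\#K^r$, for every
knot $K$. On classes fixed by reversal, $P$ is injective. Both statements hold
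smoothly and topologically. It follows that the reversible part of the
rational concordance group embeds, as a set, at every depth of the solvable
filtration. The proof evaluates no invariant of $K$. Its main step shows that,
for knots with the Alexander polynomial of a $t$-twisted positive Whitehead
double, $t\le-2$, every concordance exterior has a finite cover which is an
$\F_p$-homology cobordism between cyclic covers having $p$-torsion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A satellite knot retains its companion in the torus decomposition of its
exterior. How much of the companion survives up to concordance is far less
clear. The best known case is the conjecture that the untwisted Whitehead
double of $K$ is smoothly slice only if $K$ is \cite[Problem 1.38]{Kirby}.
Write $D_+(K,t)$ for the positive $t$-twisted double. Hedden \cite{Hedden}
showed that $\tau(D_+(K,t))$ is $1$ for $t<2\tau(K)$ and $0$ otherwise, so the
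doubles of $K$ remember $\tau(K)$. Here we ask whether a satellite of this kind
can remember the concordance class itself.

A {\em pattern} $P$ is a knot $P(U)\subset S^3$ together with an unknotted
curve $\eta$ in its complement. The satellite $P(K)$ is formed by tying the
strands which pass through $\eta$ into the knot $K$. The {\em winding number}
of $P$ is the linking number of $\eta$ with $P(U)$. Two knots are
{\em rationally concordant} if they cobound an annulus in a rational homology
$S^3\times[0,1]$, and their classes form a group $\CQ$ (see \cite{Cha}).
Everything below holds both for smooth and for locally flat annuli, and we fix
either category. For non-zero winding number the question has been answered.

\begin{theorem}[Cochran, Davis and Ray \cite{CDR}]\label{thm:CDR}
A pattern of winding number $n\ne0$ acts injectively on knots modulo
concordance in $\Z[\frac1n]$-homology $S^3\times[0,1]$'s.
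\end{theorem}

When the winding number is zero, as for Whitehead doubles, the Alexander module
and signatures of $P(K)$ do not depend on $K$, and the genus of $P(K)$ is
bounded. Cochran, Harvey and Leidy \cite{CHL} nevertheless conjectured that
many such operators are injective, so that the concordance group is a fractal
set. No injective example has been found (see the introduction of \cite{HP}).

Let $K^r$ denote $K$ with its orientation reversed, and let
$\CQ^+\subset\CQ$ be the subgroup fixed by reversal. It contains the classes
of all invertible knots, among them all Whitehead doubles, and of all sums
$K\#K^r$.

\begin{theorem}\label{thm:main}
There is a pattern $P$ of winding number zero, with $P(U)$ ribbon and
$P(K)^r=P(K^r)$, which has the following property. If $K$ and $J$ are any
knots with $P(K)=P(J)$ in $\CQ$, then
$$K\#K^r=J\#J^r\quad\text{in }\CQ.$$
If in addition $K\#-J\in\CQ^+$, then $K=J$ in $\CQ$. In particular,
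$$P\colon\CQ^+\longrightarrow\CQ^+$$
is injective.
\end{theorem}

\noindent{\bf Remarks:} Thus an invertible knot $K$ is rationally slice if and
only if $P(K)$ is. The theorem does not settle the conjecture for Whitehead
doubles, nor injectivity on the ordinary concordance group. The covers we use
are only rational homology cobordisms, even if one starts from a concordance in
$S^3\times[0,1]$. Reversal enters because the lifts of $\eta$ to any finite
cover sum to zero in homology, so every relation we extract has total winding
number zero.

\medskip
The closest earlier result is \cite[Theorem 8.1]{CHL}, which shows that
``robust'' doubling operators are injective on a certain free abelian subgroup
whose elements are distinguished by $L^2$-signatures. Theorem \ref{thm:main}
applies equally to torsion classes, to topologically slice knots, and to
classes which no known invariant detects. Its proof is closer in spirit to the
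covering link calculus that began with Cochran and Orr \cite{CO}. That method
shows that if the Bing double of $K$ is slice, then $K\#K^r$ is rationally
slice (Cha, Livingston and Ruberman \cite{CLR}; Cha and Kim \cite{CK}).
Section \ref{sec:knots} adapts their idea of passing to a cover and forgetting
all but one component.

\subsection{Covers of a concordance}
Covering link calculus rests on the fact that $p$-group covers of an
$\F_p$-homology cobordism are again $\F_p$-homology cobordisms. For a knot
exterior these covers are all cyclic, and they never produce a link. One can go
further, as Casson and Gordon did \cite{CG}, by using $p$-torsion in the
homology of a cyclic cover. But the corresponding cyclic cover of the
concordance exterior need not be an $\F_p$-homology cobordism, and the next
cover can then acquire second homology. We remove this obstacle by using covers
which are cyclic on the boundary but not in the interior.

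For $b\ge2$ let
$$\Delta_b(t)=bt^2-(2b-1)t+b,$$
the Alexander polynomial of $D_+(K,-b)$. Write $E(K)$ for the exterior of a
knot, $E_n(K)$ for its $n$-fold cyclic cover, and $A(K)$ for its Alexander
module.

\begin{theorem}\label{thm:cover}
Let $W_0$ be the exterior of a rational concordance between knots $K_-$ and
$K_+$ with Alexander polynomial $\Delta_b$, and let $N\ge1$. Then there are a
prime $p>N$, an integer $n$ coprime to $N$, and a finite cover $W\to W_0$ such
that:
\begin{enumerate}
\item $W$ is an $\F_p$-homology cobordism from $E_n(K_-)$ to $E_n(K_+)$.
\item $\Delta_b$ has distinct roots $\alpha^{\pm1}$ in $\F_p$, and
$\alpha^n=1$. Thus $\operatorname{Hom}(A(K_\pm),\F_p)\cong\F_p^2$ is the space
of classes in $H^1(E_n(K_\pm);\F_p)$ which vanish on the boundary.
\item The isomorphism between these two spaces induced by $W$ preserves the
eigenspace of $t$ for each of the eigenvalues $\alpha^{\pm1}$.
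\end{enumerate}
\end{theorem}

\subsection{Applications}
Theorem \ref{thm:main} can be iterated. In the last section we deduce that
$\CQ^+$ embeds in the set of classes of $(j)$-solvable knots of bounded genus,
for every $j$. This is the self-similarity predicted in \cite{CHL}, for the
group $\CQ^+$. We also apply the theorem to Whitehead doubles.

\bigskip
\noindent{\bf Organization:} Section \ref{sec:pattern} constructs the pattern.
Section \ref{sec:cover} proves Theorem \ref{thm:cover}. In Section
\ref{sec:ident} we use it to pass from a concordance of satellites to a
homology cobordism of manifolds with three boundary tori. Section
\ref{sec:knots} takes one more cover, in which the companion appears as a
connected summand, and proves Theorem \ref{thm:main}. Section \ref{sec:apps}
contains the applications.

\section{A pattern built from longitudes}\label{sec:pattern}

\subsection{Conventions}
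Let $Y_\pm$ be compact oriented three-manifolds with identified boundaries, and
let $\F$ be a field. An {\em $\F$-homology cobordism} is a compact oriented
four-manifold $W$ with
$\partial W=-Y_-\cup(\partial Y_-\times[0,1])\cup Y_+$ and
$H_*(W,Y_\pm;\F)=0$. We write $Y_-\approx Y_+$ if one exists for $\F=\Q$.

If $\mathcal L\subset Y$ is a framed oriented link, the {\em infection}
$Y(\mathcal L;K)$ is obtained by replacing a neighborhood of each component
with $E(K)$. The meridian of $K$ is glued to the framing curve, and the
longitude of $K$ to the meridian of the component. Signs are chosen so that
infecting a knot exterior along a positive meridian gives connected sum with
$K$. Reversing a component replaces $K$ by $K^r$. Collapsing each $E(K)$ to a
solid torus gives a homology equivalence $Y(\mathcal L;K)\to Y$. A cover of $Y$
which is trivial over each component of $\mathcal L$ pulls back to the
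infection of that cover along the preimage of $\mathcal L$.

We use four standard facts.
\begin{itemize}
\item[(H1)] The relation $\approx$ is preserved by gluing the same manifold to
both sides along boundary tori, for instance by Dehn filling.
\item[(H2)] $K=J$ in $\CQ$ if and only if $E(K)\approx E(J)$, with meridians
and longitudes identified.
\item[(H3)] If $H_*(X,X';\F_p)=0$, the same holds for the preimages in a
regular $\Z/p$ cover of $X$. Indeed, $\F_p[\Z/p]$ is an iterated extension of
trivial modules.
\item[(H4)] Suppose a disjoint union of framed discs and annuli in
$Y\times[0,1]$ caps off some components of $\mathcal L$ and joins the others to
the components of $\mathcal L'$. Then
$Y(\mathcal L;K)\approx Y(\mathcal L';K)$.
\end{itemize}
For (H4), replace a neighborhood of each annulus by $E(K)\times[0,1]$. A disc
gives an annulus ending on a split zero-framed unknot, and infection along such
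an unknot changes nothing. Note also that an $\F_p$-homology cobordism is a
rational one, and a rational one is an $\F_p$-homology cobordism for all
large $p$.

\subsection{A curve in a handlebody}
Let $D$ be a disc with ten holes, with a base point $*$ on its outer boundary.
Suppose $D$ has a reflection $\sigma$ which fixes $*$ and exchanges the holes
in pairs. We name the holes on one side $x,y_3,y_4,y_5,z$, and use the same
{\em letters} for standard generators of $\pi_1(D,*)$. Their images under
$\sigma$ are the other five letters. Put
$$v(y,z)=y\,x^{-1}y^{-1}z^{-2}\,y\,x\,y^{-1}x^{-1}z^2,$$
let $v_k=v(y_k,z)$ and $\bar v_k=v(y_k^{-1},z^{-1})$, and define
$$w_3=x\,v_3,\qquad w_4=\bar v_4^{-1}v_4,\qquad w_5=\bar v_5\,x^2\,v_5,$$
$$w=w_3w_4w_5\cdot\sigma(w_3w_4w_5)^{-1}.$$
The six words $w_k$ and $\sigma(w_k)^{-1}$ are the {\em factors} of $w$. The
powers of letters, as written above, are its {\em syllables}.

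Deleting $x$ from $v$ leaves the trivial word, and deleting $y$ or $z$ leaves
$x^{-1}$. Hence {\em each factor becomes trivial when any one of its three
letters is deleted.}

Define the {\em level} of an $x$-syllable of $w_k$ to be the exponent sum of
$y_k$ minus that of $z$ in the part of $w_k$ preceding it. The levels are as
follows.
\begin{equation}\label{eq:levels}
\begin{array}{c|c|c|c}
 & x & x^{-1} & x^2\\ \hline
w_3 & 0,\ 3 & 1,\ 2 & \\
w_4 & -2,\ -1,\ 3 & -3,\ 1,\ 2 & \\
w_5 & -3,\ 3 & -2,\ -1,\ 1,\ 2 & 0
\end{array}
\end{equation}
No level occurs twice in a row of this table.

Let $H=D\times[0,1]$, a handlebody inside the ball $B$ obtained by filling the
holes. Represent $w$ by a loop which meets $\partial D$ only at its ends. Let
$\eta\subset H$ be the graph of this loop, closed up by the segment
$*\times[0,1]$. Homotopic loops give isotopic curves. We choose the loop
symmetrically, so that the involution $(d,s)\mapsto(\sigma d,1-s)$ of $H$
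preserves $\eta$ and reverses its orientation.

For each letter $j$ choose a collar of the corresponding hole, and let
$V_j\subset H$ be its product with $[0,1]$. We frame this solid torus by the
boundary of the hole. A {\em standard curve of exponent $e$} in $V_j$ is the
graph, over a subinterval of $[0,1]$, of a loop which runs $e$ times around the
collar, closed up by a vertical segment at the outer edge of the collar. It is
unknotted in $B$. For $e=\pm1$ it is a meridian of a vertical arc through the
hole. For $j=x$ and $e=2$, that arc and the curve define a pattern $Q$ of
winding number two (a two-strand cable).

\begin{lemma}\label{lem:planar}
Choose a set of syllables whose deletion makes $w$ trivial. Then there is a
connected planar surface in $H\times[0,1]$ from $\eta$ to a link which has one
standard curve of exponent $e$ in $V_j$ for each chosen syllable $j^e$. These
curves lie over disjoint subintervals. The surface has a normal framing which
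restricts to the Seifert framing in $B$ on every boundary component.
\end{lemma}

\begin{proof}
Arrange that the loop enters a collar once for each syllable, and leaves it at
the point where it entered. For each chosen syllable, a saddle move along the
vertical segment over that point splits off a standard curve. What remains is
the curve of a null-homotopic loop. Push it out of the collars, contract the
loop in their complement, and cap off the resulting unknot. The standard curves
form an unlink in $B$, so the relative Euler number of the surface with respect
to the Seifert framings is zero.
\end{proof}

If this surface lifts to a cover, the curve of a syllable $j^e$ lies in the
lift of $V_j$ which is reached by following the part of $w$ preceding the
syllable.

\subsection{Embedding the handlebody}
Let $R=D_+(U,-2)$ be the five-crossing twist knot, and put $E=E(R)$ and
$\pi=\pi_1(E)$, with meridian $\mu$ and longitude $\lambda$. The knot $R$ has
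genus one and is strongly invertible. Its Alexander module is
$$A=\pi'/\pi''\cong\Z[t^{\pm1}]/(\Delta_2)=\Z[\alpha^{\pm1}],
\qquad \alpha=\tfrac14(3+\sqrt{-7}).$$
Let $\iota$ be a strong inversion. Take the base point on its axis, in an
invariant collar of $\partial E$. On $A$ we have $\iota t=t^{-1}\iota$. So for
$a\neq0$ one of the elements $a+\iota a$ and $(t-t^{-1})a$ is non-zero and
fixed by $\iota$. Call it $a_0$. Then $\iota(ea_0)=\bar e a_0$ for all
$e\in\Z[\alpha^{\pm1}]$, where the bar is complex conjugation.

On an invariant torus parallel to $\partial E$ in the collar, choose a narrow
longitudinal annulus disjoint from its image under $\iota$. In it choose six
parallel copies $l_e$ of $\lambda$, with {\em labels}
$$e\in\{0,\ 1,\ -1,\ 3\alpha,\ 4\alpha,\ 5\alpha\},$$
where $l_1$ and $l_{-1}$ are adjacent. Join $l_1$ to the reverse of $l_{-1}$ by
a band in the annulus between them. The resulting curve $c_z$ bounds a disc,
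namely the rest of that annulus. Put $c_x=l_0$ and $c_{y_k}=l_{k\alpha}$. Join
the base point to $l_0$, $l_1$ and the $l_{k\alpha}$ by generic arcs which miss
the interior of the disc and miss its image. Adding the images of all these
curves and arcs under $\iota$ gives an invariant graph with ten loops.

Now change crossings of the arcs and bands with $R$, by equivariant finger
moves in the complement of the rest of the graph. This is an isotopy of the
graph in $S^3$. Since $\mu$ normally generates $\pi$, it can change the
homotopy classes of the arcs and the band in $E$ arbitrarily. We arrange the
following.
\begin{itemize}
\item[$(*)$] The path in the graph from the base point to $l_e$, closed up in
the collar, represents an element of $g_e\cdot\pi_1(\partial E)$, where
$g_e\in\pi'$ has class $ea_0\in A$.
\end{itemize}
For $e=-1$ the path runs to $l_1$ and then along the band. Condition $(*)$ then
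holds for $\iota(l_e)$ as well, with the label $\bar e$.

Identify $H$ equivariantly with a regular neighborhood of the graph, so that
each $V_j$ is a zero-framed neighborhood of the corresponding loop $c_j$. The
curves $c_z$ and $\iota(c_z)$ bound disjoint discs in $S^3$ which miss the rest
of the graph. So the embedding of $H$ in $S^3$ extends over the holes $z$ and
$\sigma(z)$. Deleting these two letters makes $w$ trivial, and therefore
$\eta$ is unknotted. It is null-homologous in $H$. Hence its linking number
with $R$ is zero, and its Seifert framings in $B$ and in $S^3$ agree.

\begin{defn}
Let $P_0$ be the pattern $(R,\eta)$. Let $P$ be obtained from it by tying in
$-R$ as a local knot, so that $P(K)=P_0(K)\#-R$.
\end{defn}

Thus $P$ has winding number zero and $P(U)=R\#-R$ is ribbon. Since $\iota$
reverses both $R$ and $\eta$, we have $P(K)^r=P(K^r)$. The exterior of $P_0(K)$
is $E(\eta;K)$, and its Alexander module is $A$.

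We will need to cap off standard curves in covers. Let $Y$ be obtained from a
finite cover of $E$ by Dehn filling some boundary tori. Call a homeomorphic
lift of $V_j$ to $Y$ {\em free} if each lifted longitude making up its core is
parallel to the filling slope of the adjacent boundary torus. There are two
such longitudes for $j=z,\sigma(z)$, and one otherwise.

\begin{lemma}\label{lem:cap}
Suppose that some free solid tori in $Y$ each contain a collection of standard
curves lying over disjoint subintervals. Then all these curves bound disjoint
framed discs in $Y\times[0,1]$. The discs miss $V\times[0,1]$ for every lift
$V$ of $V_x$ which is not free.
\end{lemma}

\begin{proof}
First consider the cores. Cut all their bands by saddle moves. This leaves
parallel copies of filling slopes, which we cap with disjoint meridian discs of
the filling tori. We obtain disjoint discs which miss each $V\times[0,1]$. The
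framings of the cores extend over them, since the torus framing of a longitude
is its zero framing, and the $l_e$ have linking number zero with one another.

A neighborhood of each disc is a four-ball. Its boundary contains the free
solid torus in the way that $B$ contains $V_j$. The standard curves form a
zero-framed unlink there, and we cap them off in the four-ball.
\end{proof}

\section{Covers of a concordance}\label{sec:cover}

In this section we prove Theorem \ref{thm:cover}. The notation is independent
of the construction of $P$. Let $\alpha\in\Qbar$ be a root of $\Delta_b$. It
lies on the unit circle. Extend the valuation at a prime dividing $b$ to a
valuation $\nu$ of $\Qbar$. The Newton polygon of $\Delta_b$ shows that
$\nu(\alpha)$ is a non-zero integer. In particular, $\alpha$ is not a root of
unity.

The plan is as follows. A cyclic cover has $p$-torsion on its boundary when a
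suitable power of $\alpha$ is $1$ modulo $p$. Torsion in the interior is forced
at the same time only if the relative Alexander module has eigenvalues which
are powers of $\alpha$. We will pass to covers which lower the number of these
eigenvalues.

\subsection{Admissible covers}
Call a finite connected cover $W$ of $W_0$ {\em admissible} if it is a rational
homology cobordism whose ends $\partial_\pm W$ are the covers $E_n(K_\pm)$, for
some $n$ coprime to $N$. We absorb the product part of the boundary into the
ends, so that they meet in a torus $T$.

Let $\phi\colon\pi_1(W)\to\Z$ be the epimorphism whose value $c$ on the
meridian $\mu^n\in\pi_1(T)$ is positive. It defines homology with coefficients
in $\Lambda=\Z[t^{\pm1}]$. The homology of $(W,\partial_\pm W)$ is
$\Lambda$-torsion, because it vanishes rationally at $t=1$. Put
$$\Nm=H_1(W,\partial_-W;\Lambda),$$
and let $h$ be the characteristic polynomial of $t$ on $\Nm\otimes\Q$. Then
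$h(1)\ne0$. Since $H_0$ of each of our pairs vanishes, its $H_1$ commutes with
change of coefficients.

The first lemma is the usual consequence of anisotropy (compare \cite{Gordon}).

\begin{lemma}\label{lem:aniso}
After inverting a suitable positive integer, $\Nm$ is free of finite rank over
the resulting subring of $\Q$, and both maps
$H_1(W,\partial_\pm W;\Lambda)\to H_1(W,\partial W;\Lambda)$ are isomorphisms.
\end{lemma}

\begin{proof}
The first claim holds for any finitely generated torsion $\Lambda$-module. For
the second, by the exact sequence of a triple, it suffices to show that the
maps
$$H_1(\partial_\pm W,T)\cong H_1(\partial_\pm W)\longrightarrow
H_1(W,\partial_\mp W)$$
vanish with coefficients in $\C[t^{\pm1}]$. The source has order
$(t^c-\alpha^n)(t^c-\alpha^{-n})$, whose roots are simple and lie on the unit
circle. Localize at one of them. Then $T$ is acyclic, and $H_1(\partial W)$ is
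the orthogonal sum of the two lines $H_1(\partial_\pm W)$. The Blanchfield form
is non-singular on each line. Since the homology of $W$ is torsion, duality
shows that the kernel of $H_1(\partial W)\to H_1(W)$ is its own orthogonal
complement (see \cite[Theorem 4.4]{COT}). So the kernel is a line different
from both summands, and the two summands have the same image in $H_1(W)$.
\end{proof}

For $q$ coprime to $c$, let $W_q$ be the $q$-fold cyclic cover defined by
$\phi$. Its ends are $E_{nq}(K_\pm)$. Put $\phi_q=\phi/q$ and $s=t^q$. Let
$\zeta$ be a primitive $p$-th root of unity. For $\chi\in H^1(W_q;\F_p)$, let
$h_\chi(s)$ be the order of the module
$$H_1\big(W_q,\partial_-W_q;\Q(\zeta)[s^{\pm1}]\big),$$
where a loop $g$ acts by $\zeta^{\chi(g)}s^{\phi_q(g)}$. The roots of $h_0$ are
the $q$-th powers of the roots of $h$.

\begin{lemma}\label{lem:degree}
There is an integer $C$, depending only on $W$, such that $h_\chi$ is non-zero
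and has degree at most $C$, for all large $p$, all $q$ coprime to $cp$, and
all $\chi$.
\end{lemma}

\begin{proof}
Let $\Mm=H_1(W,\partial_-W;\Z[\pi_1W])$, and choose $d$ generators of $\Mm$.
Since $H_1(W,\partial_-W;\Q)=0$, we can choose $d$ relations whose matrix $M$
has non-singular augmentation. After multiplying the relations by group
elements, the entries of $M$ are supported on elements with
$0\le\phi\le d'$, for some $d'$.

By Shapiro's lemma, $h_\chi$ divides the determinant of $M$ in the induced
representation. After substituting $s=t^q$, this representation is
$\operatorname{Ind}(\zeta^\chi)\otimes t^\phi$. So the determinant has degree
at most $qdd'$ in $t$, and at most $C=dd'$ in $s$. Modulo $1-\zeta$ it equals
$\prod_{\omega^q=1}\det M(\omega t)$, where $M(t)$ is the image of $M$ over
$\Lambda$. This is non-zero when $p$ does not divide $\det M(1)$.
\end{proof}

\subsection{The choice of primes}
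We use the following special case of \cite[Main Theorem]{Perucca}.

\begin{theorem}[Perucca]\label{thm:perucca}
Let $\gamma_1,\dots,\gamma_d$ be multiplicatively independent elements of a
number field $F$, and let $N'\ge1$. For a set of primes $\fp$ of $F$ of
positive Dirichlet density, every $\gamma_i$ has order coprime to $N'$ modulo
$\fp$.
\end{theorem}

\begin{lemma}\label{lem:primes}
Let $L\subset\Qbar^*$ be a torsion-free divisible subgroup, let
$1\ne\gamma\in L$, let $\Hs\subset\Qbar^*$ be finite, and let $N'\ge1$. Every
sufficiently large number field $F$ has infinitely many primes $\fp$ of degree
one with the following property. If $p$ is the residue characteristic, there is
a divisor $q$ of $p-1$, coprime to $N'$, such that modulo $\fp$:
\begin{enumerate}
\item $\gamma$ and the elements of $\Hs\cap L$ are $q$-th roots of unity;
\item for $\beta\in\Hs\setminus L$, the power $\beta^q$ is not a $q$-th root of
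unity.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\mathbb U$ of roots of unity is divisible and meets $L$ trivially.
So there is a retraction $\epsilon\colon\Qbar^*\to\mathbb U$ which kills $L$.
It is non-trivial on every element of $L\mathbb U\setminus L$. Choose a linear
functional $f$ on the $\Q$-vector space $\Qbar^*/L\mathbb U$ which is non-zero
on each element of $\Hs\setminus L\mathbb U$. After multiplying $\epsilon$ by
$\exp(2\pi i f/m)$ for a large integer $m$, we have $\epsilon(\beta)\ne1$ for
all $\beta\in\Hs\setminus L$.

Let $F$ contain $\gamma$, $\Hs$ and $\epsilon(\Hs)$. The group generated by
$\gamma$ and the elements $\beta/\epsilon(\beta)$ lies in $\ker\epsilon$, so it
is free abelian. Apply Theorem \ref{thm:perucca} to a basis, after multiplying
$N'$ by the orders of the $\epsilon(\beta)$. Keep the primes of degree one
which do not divide $N'$, and let $q$ be the order of the image of this group
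modulo $\fp$. Then (1) holds. For $\beta\notin L$ the element
$\beta^q\equiv\epsilon(\beta)^q$ is non-trivial and has order coprime to $q$,
which gives (2).
\end{proof}

\subsection{The induction}
A {\em marking} of an admissible cover is a homomorphism
$\rho\colon\Q\to\Qbar^*$ with $\rho(c)=\alpha^n$. Markings exist because
$\Qbar^*$ is divisible. They satisfy
\begin{equation}\label{eq:val}
\nu(\rho(x))=x\,n\,\nu(\alpha)/c,
\end{equation}
so they are injective. Let $r(W,\rho)$ be the number of roots of $h$ in
$L=\rho(\Q)$, counted with multiplicity.

Given $(W,\rho)$, put $x_0=1/(n\,|\nu(\alpha)|\,C!)$. Apply Lemma
\ref{lem:primes} with $\gamma=\rho(x_0)$, with $\Hs$ the set of roots of $h$,
with $N'=Nc$, and with $\alpha\in F$. Take $p$ so large that:
\begin{itemize}
\item $p>N$ and $p>C+1$, and $p$ is unramified in $F$;
\item $p$ divides neither $bcn\,\nu(\alpha)$ nor the integer inverted in Lemma
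\ref{lem:aniso}, and Lemma \ref{lem:degree} applies;
\item every non-zero $\nu(\beta)$ with $\beta\in\Hs$ is a $p$-adic unit;
\item $\alpha^{2n}\not\equiv1\pmod\fp$.
\end{itemize}
We keep these choices of $\fp$ and $q$ for the rest of the section. Write
$r=r(W,\rho)$. By Lemmas \ref{lem:aniso} and \ref{lem:primes}:
\begin{itemize}
\item[$(**)$] Exactly $r$ eigenvalues of $s$ on $\Nm/p\Nm$ are $q$-th roots of
unity, and all of these equal $1$.
\end{itemize}
Lemma \ref{lem:aniso} also gives
\begin{equation}\label{eq:modp}
H_1(W_q,\partial_\pm W_q;\F_p)\cong H_1(W_q,\partial W_q;\F_p)
\cong\Nm/(p,s-1)\Nm.
\end{equation}

\begin{prop}\label{prop:descent}
If $r>0$, there is a marked admissible cover $(W',\rho')$ with
$r(W',\rho')<r$.
\end{prop}

\begin{proof}
By $(**)$ and \eqref{eq:modp} there is a non-zero class
$\chi\in H^1(W_q;\F_p)$ which vanishes on $\partial W_q$. Since $p$ is
unramified in $F$, for each $j\in\F_p^*$ there is an automorphism of $F(\zeta)$
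over $F$ taking $\zeta$ to $\zeta^j$. It takes $h_\chi$ to $h_{j\chi}$.

The valuation $\nu$ is integral on $\Q(\zeta)^*$. By Lemma \ref{lem:degree}, a
root of any $h_{j\chi}$, $j\in\F_p$, has valuation in $\frac1{C!}\Z$. With
\eqref{eq:val} this gives:
\begin{equation}\label{eq:denom}
\text{if }\rho(y)\text{ times a root of unity is a root of }h_{j\chi},
\text{ then }y\in x_0\Z.
\end{equation}
In that case $\rho(y)$ lies in $F$, and is a $q$-th root of unity modulo $\fp$.

Let $\Omega$ be the multiset of roots of $h_\chi$ of the form
$\rho(y)\zeta^i$.

\medskip
\noindent{\bf Claim:} $\Omega$ has at most $r$ elements, and $1\in\Omega$.

\medskip
Use $\fp$ to embed $F(\zeta)$ in $\Q_p(\zeta)$, and let
$\mathcal O=\Z_p[\zeta]$. Let $\Nm_\chi$ be the homology module defining
$h_\chi$, now with coefficients in $\mathcal O[s^{\pm1}]$. Then
$\Nm_\chi/(1-\zeta)\Nm_\chi=\Nm/p\Nm$. Project $\Nm_\chi\otimes\Q$ onto the sum
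of the generalized eigenspaces of $s$ belonging to $\Omega$. These eigenvalues
are units of $\mathcal O$, so $s^{\pm1}$ is integral on this sum. Hence the
image of $\Nm_\chi$ is a free $\mathcal O$-module of rank $|\Omega|$. Its
reduction modulo $1-\zeta$ is a quotient of $\Nm/p\Nm$ on which all eigenvalues
of $s$ are $q$-th roots of unity. So $|\Omega|\le r$ by $(**)$.

At $s=1$ the coefficient system $\zeta^\chi$ is trivial on $\partial_-W_q$ and
non-trivial on $W_q$. Thus the twisted group $H_1(W_q,\partial_-W_q)$ surjects
onto $H_0(\partial_-W_q)\ne0$, and $h_\chi(1)=0$. This proves the claim.

\medskip
The cosets $\zeta^aL$ are disjoint and $p-1>C$. So we can choose $a\in\F_p^*$
such that $h_\chi$ has no root in $\zeta^aL$. Let $W'\to W_q$ be the $p$-fold
cover defined by $\chi+a\phi_q$. Since $\chi$ vanishes on the boundary and
$p\nmid c$, the ends of $W'$ are $E_{nqp}(K_\pm)$. The classes $\chi$ and
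$\phi_q$ are independent modulo $p$, so $\phi_q$ restricts to an epimorphism
$\pi_1(W')\to\Z$. By Shapiro's lemma, the order of
$H_1(W',\partial_-W';\Q[s^{\pm1}])$ is
$$h'(s)=\prod_{j\in\F_p}h_{j\chi}(\zeta^{aj}s).$$

We have $h_\chi(\zeta^a)\ne0$, so by Galois conjugation the factors with
$j\ne0$ do not vanish at $1$. Also $h_0(1)\ne0$: the roots of $h$ in $L$ are
not roots of unity, and the others satisfy Lemma \ref{lem:primes}(2). Hence
$H_1(W',\partial_-W';\Q)=0$. Since $b_1(\partial_\pm W')=1$, it follows that
$b_1(W')=1$ and $H_1(W',\partial_+W';\Q)=0$. The Euler characteristic of $W'$
is zero, so duality shows that $W'$ is admissible. Its data are $n'=nqp$,
$c'=cp$ and $h'$.

The homomorphism $x\mapsto\zeta^x$ is defined on the $p$-integral rationals.
Extend it to a homomorphism $\omega\colon\Q\to\mathbb U$, and put
$$\rho'(x)=\rho(qx)\,\omega(x).$$
Then $\rho'(cp)=\alpha^{nqp}$, so $\rho'$ is a marking.

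Suppose that $\rho'(x)$ is a root of the $j$-th factor of $h'$. Then $x\ne0$.
By \eqref{eq:denom} we have $qx\in x_0\Z$, so $x$ is $p$-integral, and
$$\rho(qx)\,\zeta^{x+aj}\quad\text{is a root of }h_{j\chi}.$$
If $j=0$, this root is $\beta^q$ for some $\beta\in\Hs$. Both $\beta$ and
$\rho(qx)$ lie in $F$, so $x\equiv0\pmod p$. Then
$\nu(\beta)=xn\,\nu(\alpha)/c$ is non-zero and divisible by $p$, contrary to
the choice of $p$.

So $j\ne0$, and by Galois conjugation $\rho(qx)\zeta^{a+x/j}$ is a root of
$h_\chi$ of the same multiplicity. The choice of $a$ gives
$x\not\equiv0\pmod p$. This root therefore determines $x$, and then $j$. It
belongs to $\Omega$ and differs from $1$. Hence
$r(W',\rho')\le|\Omega|-1\le r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The trivial cover is admissible. By Proposition \ref{prop:descent} there is a
marked admissible cover $W$ with $r=0$. Choose $\fp$ and $q$ for it as above.
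We claim that $W_q$, with the integer $nq$, has the stated properties.

By $(**)$ and \eqref{eq:modp}, both groups $H_1(W_q,\partial_\pm W_q;\F_p)$
vanish. Duality and the Euler characteristic give (1). Since $\rho(c)$ is a
power of $\gamma$, we have $\alpha^{nq}=\rho(c)^q\equiv1\pmod\fp$, which gives
(2). Finally, the loop $\mu^n\subset T$ defines a deck transformation of
$W_q\to W$, which acts as $t^n$ on the Alexander modules of both ends. Its
eigenvalues $\alpha^{\pm n}$ are distinct modulo $\fp$. This gives (3).
\end{proof}

\section{Identification of $Z_1(K)$ with $Z_1(J)$}\label{sec:ident}

Return to the notation of Section \ref{sec:pattern}, and suppose that
$P(K)=P(J)$ in $\CQ$. Then $P_0(K)$ and $P_0(J)$ are rationally concordant, and
both have Alexander polynomial $\Delta_2$. Apply Theorem \ref{thm:cover} with
$N$ large, obtaining $p$, $n$ and $W$. We reduce $\Z[\alpha^{\pm1}]$ to $\F_p$
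using a root of $\Delta_2$, which we still call $\alpha$.

Let $\theta\colon A\to\F_p$ be a non-zero homomorphism with
$\theta(ta)=\alpha\theta(a)$. The submodule generated by $a_0$ has finite index
in $A$, so for large $p$ we may normalize $\theta(a_0)=1$. Define an
epimorphism
$$\pi\longrightarrow\F_p\rtimes\Z/n,\qquad
g\mu^i\longmapsto(\theta(g),i)\quad(g\in\pi'),$$
and let $\widetilde E$ be the corresponding regular cover. It has $p$ boundary
tori $T_f$, $f\in\F_p$. Each is parametrized by the lifts $\mu_f$ and
$\lambda_f$ of $\mu^n$ and $\lambda$. The deck transformation $\mu$ takes $T_f$
to $T_{\alpha f}$.

The image of $\pi_1(H)$ lies in the normal closure of $\lambda$. So $H$ lifts
homeomorphically, with one lift $H_{f,i}$ for each $(f,i)$. By $(*)$,
\begin{equation}\label{eq:where}
\text{the longitude of }H_{f,i}\text{ with label }e
\text{ is adjacent to }T_{f+\alpha^ie}.
\end{equation}

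Fix $k\in\{3,4,5\}$. For $a\in\F_p^*$, let $Z_a$ be obtained from
$\widetilde E$ by filling $T_f$ along $\lambda_f$ for all
$$f\notin S_a=\{0,\ a,\ ak\alpha\}.$$
We order the three remaining tori as listed. Let $Z_a(K)$ be the infection of
$Z_a$ by $K$ along all lifts of $\eta$, with their lifted framings. A letter
$j$ is {\em free} in $H_{f,i}$ if the lift of $V_j$ there is free in $Z_a$.

\begin{lemma}\label{lem:rigid}
For large $p$, every factor of $w$ has a free letter in every lift $H_{f,i}$,
except for the factor $w_k$ in the lifts with $f=0$ and $\alpha^i=a$.
\end{lemma}

\begin{proof}
Suppose that $w_{k'}$ or $\sigma(w_{k'})^{-1}$ has no free letter. By
\eqref{eq:where}, $S_a$ then consists of the three distinct points
$$f,\qquad f\pm\alpha^i,\qquad f+\alpha^ik'\alpha^{\pm1},$$
for some choice of the first sign. The exponent is $+1$ for $w_{k'}$ and $-1$
for the reflected factor. Assign to an ordered triple $(f_1,f_2,f_3)$ the ratio
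$(f_3-f_1)/(f_2-f_1)$. The triple above has ratio $\pm k'\alpha^{\pm1}$. With
$e=k\alpha$, the six orderings of $S_a$ have ratios
$$e,\qquad 1-e,\qquad \frac1e,\qquad\frac1{1-e},\qquad\frac e{e-1},
\qquad\frac{e-1}e.$$
For large $p$, a coincidence among these finitely many numbers modulo $p$ is a
coincidence in $\C$. There $|\pm k'\alpha^{\pm1}|^2$ is $9$, $16$ or $25$. The
last four ratios have absolute value less than $2$, and $|1-e|^2$ is
$\frac{11}2$, $11$ or $\frac{37}2$. So the ordering is the given one, and
$\pm k'\alpha^{\pm1}=k\alpha$. Since $\alpha^2\ne\pm1$, we get $k'=k$ and both
signs are positive. Thus the factor is $w_k$, $f=0$ and $\alpha^i=a$.
\end{proof}

\begin{prop}\label{prop:ident}
$Z_1(K)\approx Z_1(J)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:cover} there is a class in $H^1(W;\F_p)$ which restricts to
$\theta$ at the end belonging to $K$, and to $u^{-1}\theta$ at the other end,
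for some $u\in\F_p^*$. By (H3), the associated cover is a rational homology
cobordism between the infections of $\widetilde E$ by $K$ and by $J$. It joins
$T_f$ to $T_{uf}$, preserving parametrizations. By (H1),
$$Z_a(K)\approx Z_{ua}(J)\qquad\text{for all }a.$$

Suppose $a$ is not a power of $\alpha$. In each lift of $H$, choose a free
letter in each factor of $w$, and apply Lemma \ref{lem:planar} to the syllables
of that letter in that factor. By Lemma \ref{lem:cap}, the lifts of $\eta$
bound disjoint framed discs in $Z_a\times[0,1]$. Hence by (H4),
$$Z_a(J)\approx Z_a\approx Z_a(K).$$
Let $d\ge1$ be least such that $u^d$ is a power of $\alpha$. Alternating the
two relations gives
$$Z_1(K)\approx Z_u(J)\approx Z_u(K)\approx Z_{u^2}(J)\approx\cdots\approx
Z_{u^d}(J).$$
A power of the deck transformation $\mu$ identifies $Z_{u^d}(J)$ with
$Z_1(J)$.
\end{proof}

\begin{lemma}\label{lem:homology}
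$H_1(Z_1;\Q)$ is generated by $\mu_0,\lambda_0,\lambda_1,\lambda_{k\alpha}$,
subject only to the relation $\lambda_0+\lambda_1+\lambda_{k\alpha}=0$.
\end{lemma}

\begin{proof}
Let $M$ be zero surgery on $R$, and $M_n$ its $n$-fold cyclic cover. Filling
all tori of $\widetilde E$ along the $\lambda_f$ gives a $\Z/p$ cover
$\widetilde M\to M_n$. A genus one Seifert surface caps off to a torus
$\Sigma\subset M$. Its Seifert matrix has determinant $2$, so $M$ cut along
$\Sigma$ is an $\F_p$-homology product. In particular
$H_1(\Sigma;\F_p)\cong A/pA$, and $\theta$ is non-trivial on each of the $n$
copies of $\Sigma$ in $M_n$.

The preimage of each copy is thus a single torus, and $\Z/p$ acts trivially on
its rational homology. By (H3), the pieces between these tori are rational
homology products. The Mayer--Vietoris sequence shows that $\Z/p$ acts
trivially on $H_*(\widetilde M;\Q)$. Hence
$H_1(\widetilde M;\Q)=H_1(M_n;\Q)=\Q$, and $H_2(\widetilde M;\Q)$ is generated
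by one of these tori. That torus meets the core of each filling once, with the
same sign. Removing three of the cores gives the lemma.
\end{proof}

\section{Computation of the covering knots}\label{sec:knots}

Each row of \eqref{eq:levels} defines a sum of satellites. In additive
notation, these are
$$X_3(K)=2K+2K^r,\qquad X_4(K)=3K+3K^r,$$
$$X_5(K)=2K+4K^r+Q(K).$$
Let $m$ be the number of $i\in\Z/n$ with $\alpha^i=1$ in $\F_p$. It divides
$n$, so it is coprime to $N$.

\begin{prop}\label{prop:knots}
For $k=3,4,5$ we have $mX_k(K)=mX_k(J)$ in $\CQ$.
\end{prop}

\begin{proof}
We first construct a knot $\kappa$ in a rational homology sphere. By Lemma
\ref{lem:homology} there is a class $\xi\in H^1(Z_1;\Q)$ with
$$\xi(\mu_0)=\xi(\lambda_0)=0,\qquad\xi(\lambda_{k\alpha})=1,\qquad
\xi(\lambda_1)=-1.$$
Fill $T_0$ along $\lambda_0$, and call the core $\kappa_0$. Fill $T_1$ along
the slope on which $\xi$ vanishes. This slope is not $\lambda_1$, so it has
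non-zero image in $H_1(E)$ and is independent of $\lambda_0$ in $H_1(Z_1;\Q)$.
The result is therefore a rational homology solid torus $Z'$, whose first
cohomology is spanned by $\xi$. The same fillings turn Proposition
\ref{prop:ident} into a rational homology cobordism from $Z'(K)$ to $Z'(J)$. It
contains a product neighborhood of $\kappa_0\times[0,1]$.

Choose a prime $p'>7$ so large that this is an $\F_{p'}$-homology cobordism,
that $\xi$ can be reduced modulo $p'$, and that the inclusion of the curve
$\lambda_{k\alpha}$ in $Z'$ is an $\F_{p'}$-homology equivalence. Take the
$p'$-fold cyclic cover of $Z'$, and fill its boundary along the preimage of
$\lambda_{k\alpha}$. By (H3) the result is a rational homology sphere $Y$.
Since $\xi(\kappa_0)=0$, the curve $\kappa_0$ has $p'$ lifts. Let $\kappa$ be
one of them, oriented so that $\lambda_0$ is its positive meridian.

Let $Y_\kappa$ be the exterior of $\kappa$, and let $Y_\kappa(K)$ be its
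infection along all lifts of $\eta$. These lifts are homeomorphic, because
$\eta$ is null-homologous in $H$. Apply the same cover and filling to the
cobordism, and remove a neighborhood of one lift of $\kappa_0\times[0,1]$. The
deck group permutes the lifts of $\kappa_0$ transitively, so (H1) and (H3) give
\begin{equation}\label{eq:YKYJ}
Y_\kappa(K)\approx Y_\kappa(J).
\end{equation}

We now simplify the infection link. In each $H_{f,i}\subset Z_1$, choose a free
letter in each factor of $w$ which has one. By Lemma \ref{lem:rigid} there are
$m$ exceptional lifts, and in each of them only the factor $w_k$ has no free
letter. There we choose $x$. Apply Lemma \ref{lem:planar} to the syllables so
chosen. All boundary curves of the resulting planar surfaces have $\xi=0$,
since they lie over $\eta$, or in free solid tori, or in solid tori with core
parallel to $\lambda_0$. So the surfaces lift homeomorphically to
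$Y_\kappa\times[0,1]$.

A solid torus which is free in $Z_1$ has free lifts in $Y_\kappa$. In an
exceptional lift of $H$, the solid torus $V_x$ has $p'$ lifts, one around each
lift of $\kappa_0$. All of these are free except the one around $\kappa$. On an
exceptional lift, \eqref{eq:where} gives
$$\xi(x)=0,\qquad\xi(y_k)=1,\qquad
\xi(z)=\xi(\lambda_1)-\xi(\lambda_{-1})=-1.$$
So in a lifted planar surface, the standard curves of the $x$-syllables of
$w_k$ encircle the lifts of $\kappa_0$ indexed by their levels, up to a common
shift. By \eqref{eq:levels} the levels are distinct modulo $p'$. Hence each
lifted surface has at most one standard curve around $\kappa$. Moreover, as the
shift varies, each $x$-syllable of $w_k$ appears around $\kappa$ exactly once
for each exceptional lift of $H$.

Cap off all other standard curves by Lemma \ref{lem:cap}. Each lifted surface
becomes a framed disc or annulus. The annuli end on standard curves around
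$\kappa$, which lie in disjoint balls. Infection along such a curve adds a
connected summand $K$, $K^r$ or $Q(K)$ to $\kappa$, according as the exponent
is $1$, $-1$ or $2$. By (H4), $Y_\kappa(K)$ is rationally homology cobordant to
the exterior of $\kappa\#mX_k(K)$. The same holds for $J$.

By \eqref{eq:YKYJ}, the knots $\kappa\#mX_k(K)$ and $\kappa\#mX_k(J)$ are
concordant in a rational homology cobordism from $Y$ to itself. Take the
connected sum, along an arc of the concordance, with $-(Y,\kappa)\times[0,1]$.
The pair $(Y,\kappa)\#-(Y,\kappa)$ bounds the product of the punctured pair
with an interval, which is a disc in a rational homology ball. So it can be
cancelled at both ends, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $P(K)=P(J)$ in $\CQ$. By Proposition \ref{prop:knots}, the classes
$X_k(K)-X_k(J)$ are killed by a positive integer $m$. Repeat the argument with
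$N$ a large multiple of $m$. Then they are also killed by an integer coprime to
$m$. Hence $X_k(K)=X_k(J)$ for $k=3,4,5$.

Put $\delta=K-J$. Subtracting the relation for $k=3$ from that for $k=4$ gives
$\delta+\delta^r=0$, which is the first assertion. The relation for $k=5$ now
reads
$$Q(K)-Q(J)=2\delta.$$
If $\delta=\delta^r$, then $2\delta=0$, and so $Q(K)=Q(J)$.

It remains to see that $Q$ is injective on $\CQ$. This is the rational form of
Theorem \ref{thm:CDR}, and we recall a proof. Write $E(Q(K))=E(K)\cup G$. Since
the winding number is non-zero, $G$ is a rational homology product of a torus
with an interval. By (H1) and (H2),
$$E(K)\cup G\cup-G\approx E(J)\cup G\cup-G.$$
The manifold $G\times[0,1]$ is a rational homology cobordism from the double
$G\cup-G$ to a collar of $\partial E(K)$. Hence $E(K)\approx E(J)$, and $K=J$
in $\CQ$.
\end{proof}

\section{Applications}\label{sec:apps}

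\subsection{Iterated satellites}
Let $\{\mathcal F_j\}$ be the solvable filtration of Cochran, Orr and Teichner
\cite{COT}. The term $\mathcal F_0$ consists of the knots with Arf invariant
zero. An operator of winding number zero with $P(U)$ ribbon takes
$\mathcal F_j$ into $\mathcal F_{j+1}$ (see \cite{CHL}).

\begin{cor}
There is a constant $g$ such that, for every $j\ge0$, the iterate $P^{j+1}$
maps $\CQ^+$ injectively into the set of classes in $\CQ^+$ represented by
$(j)$-solvable knots of Seifert genus at most $g$.
\end{cor}

\begin{proof}
Injectivity follows by iterating Theorem \ref{thm:main}. The knot $P(K)$ has
the Alexander polynomial of a ribbon knot, so it lies in $\mathcal F_0$, and
$P^{j+1}(K)\in\mathcal F_j$. Since the winding number is zero, $P(U)$ has a
Seifert surface disjoint from $\eta$. Let $g$ be its genus. This surface
persists in every satellite.
\end{proof}

\subsection{Whitehead doubles}
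Here we work in the smooth category. The Whitehead link has a symmetry
reversing just one component, so every Whitehead double is invertible.

\begin{cor}
Let $j\ge1$. The knots $P^j(D_+(K,0))$ are topologically slice. Two of them are
smoothly rationally concordant if and only if the corresponding Whitehead
doubles are. If $\tau(K)>0$, then $P^j(D_+(K,0))$ is not smoothly slice in any
rational homology ball.
\end{cor}

\begin{proof}
Untwisted doubles are topologically slice \cite{FQ}, and $P(U)$ is ribbon. This
gives the first statement. The second follows from Theorem \ref{thm:main}. If
$\tau(K)>0$, then $\tau(D_+(K,0))=1$ by \cite{Hedden}. Since $\tau$ vanishes on
rationally slice knots \cite{OS}, the third statement follows from the second.
\end{proof}

\end{document}
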